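\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\NP}{\textsf{NP}}
\newcommand{\coNP}{\textsf{coNP}}
\newcommand{\PT}{\textsf{P}}
\newcommand{\PSPACE}{\textsf{PSPACE}}
\newcommand{\NPS}{\textsf{NP-S}}
\newcommand{\I}{\mathcal I}
\newcommand{\U}{\mathcal U}
\newcommand{\sol}{\mathcal S}
\newcommand{\Nb}{\mathcal N}
\newcommand{\A}{\mathbb A}
\newcommand{\bin}{\{0,1\}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\Int}{\mathrm{Int}}
\newcommand{\Adj}{\mathrm{Adj}}
\newcommand{\CSP}{\mathrm{CSP}}
\newcommand{\flags}{\operatorname{flags}}

\title{Completeness in the Polynomial Hierarchy and PSPACE\\ beyond solution-embedding reductions}
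\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gr\"une, Johannes, Orlin and Wulf showed that the adversarial selection, protection-interdiction and adjustable robust games of every $\NPS$-complete problem are complete for their levels of the polynomial hierarchy, and for $\PSPACE$ when the number of moves is unbounded. Their hypothesis asks for an exact embedding of solutions. It provably fails for the usual formulations of 3-coloring, partition and bin packing.

We prove these meta-theorems under strictly weaker hypotheses, which all three problems satisfy. For protection-interdiction and adjustable robust games, a solution may misrepresent an embedded variable whenever it uses one of that variable's \emph{guard elements}. We allow $O(N^{1-\eps})$ guards for each of $N$ variables, and we show that the interdiction theorem fails with $N$ guards unless $\NP=\coNP$. It follows that for constraint satisfaction problems over a fixed finite template, $\NP$-completeness alone makes both games complete on all levels, provided that $\PT\ne\NP$. For general problems $\NP$-completeness does not suffice. Besides explicit counterexamples, we give a model of circuit satisfiability, verifiable with polynomial advice, in which none of the three games is complete on any fixed level above the first unless the hierarchy collapses.
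\end{abstract}

\section{Introduction}

A problem in $\NP$ becomes a game once an opponent may interfere with the construction of a solution. Consider 3-coloring, where a solution is a set of pairs $(v,c)$, each stating that vertex $v$ receives color $c$. In the interdiction version, an adversary may forbid up to $\Gamma$ pairs from a given set $D$, and we ask whether
\[
\exists B\subseteq D\text{ with }|B|\le\Gamma:\ \forall\text{ proper colorings }S:\ S\cap B\ne\emptyset .
\]
Allowing pairs to be protected in advance, or building the coloring in stages, leads to longer games. A game with $t$ moves lies in $\Sigma^p_t$. This paper asks which property of the underlying problem makes that bound tight.

Gr\"une, Johannes, Orlin and Wulf~\cite{GJOW} give a sufficient property, called \emph{$\NPS$-completeness}. It says that the satisfying assignments of any circuit can be reproduced exactly, as the restrictions of the solutions of some instance to a set of designated elements. Many classical problems have this property, but 3-coloring does not. Colors can be permuted, so in a 3-colorable graph every pair $(v,c)$ occurs in some solution, and no pair can represent a variable that is always false. Partition and bin packing fail for the same reason. In~\cite{GJOW} these problems are handled by changing the representation of their solutions, which also changes the games.

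Two questions arise. Can the hypothesis be weakened to cover such problems as they stand? Can it even be replaced by $\NP$-completeness?

\subsection{Our Contribution}

We answer the first question positively and the second negatively. We call a game \emph{complete on all levels} if it is $\Sigma^p_t$-complete for each admissible fixed number $t\ge2$ of moves, and $\PSPACE$-complete when this number is part of the input.

\paragraph{Interdiction and adjustable robust games.}
We introduce \emph{guarded reductions}. Each of the $N$ inputs of a circuit has a designated element and a set of guards. A solution has to represent the input correctly only if it avoids these guards. The \emph{width} is the largest number of guards of an input, so width $0$ is the hypothesis of~\cite{GJOW}. Our main result is that width $O(N^{1-\eps})$, for any $\eps>0$, makes both games complete on all levels (Theorems~\ref{thm:int} and~\ref{thm:adj}).

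\paragraph{Adversarial selection games.}
For selection games we use a different relaxation, \emph{mirrored reductions} (Theorem~\ref{thm:sel}). Together, the meta-theorems show that all three games are complete on all levels for 3-coloring, partition and bin packing (Appendix~\ref{app}). The appendix also disproves the conjecture of~\cite{GJOW} that a time-indexed scheduling model is not $\NPS$-complete.

\paragraph{Constraint satisfaction.}
Every finite template on the hard side of the Bulatov--Zhuk dichotomy has a guarded reduction of constant width. Its interdiction and adjustable robust games are therefore complete on all levels. Its selection game is complete on all odd levels and for $\PSPACE$ (Theorem~\ref{thm:csp}). The template need not be a core or contain constants. The restriction to odd levels is necessary (Theorem~\ref{thm:twin}).

\paragraph{Limits of the meta-theorems.}
We give an $\NP$-complete problem with a guarded reduction of width $N-1$ whose two-move interdiction game is in $\coNP$ and whose three-move game is in $\NP$ (Theorem~\ref{thm:hist}). So the exponent in Theorem~\ref{thm:int} is optimal, and $\NP$-completeness is not enough. If the verifier may use polynomial advice, a single problem defeats all three games on every fixed level (Theorem~\ref{thm:tree}). These negative conclusions assume that the polynomial hierarchy does not collapse. We do not know how to remove the advice from the last one.

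\subsection{Literature Overview}

\paragraph{General area.}
Johannes~\cite{Joh} used solution-preserving reductions to obtain families of $\Sigma^p_2$-complete problems. Gr\"une and Wulf~\cite{GW} developed this into a framework for the second and third levels, and~\cite{GJOW} extends it to all levels. Reductions that preserve witnesses by projection also underlie the universal relations of Agrawal and Biswas~\cite{AB}. For multilevel interdiction of knapsack, see Boggio Tomasaz et al.~\cite{BCCH}.

\paragraph{Closely related work.}
Other meta-theorems treat minimum cardinality interdiction~\cite{GWb}, min-max regret~\cite{GOW} and partial inverse problems~\cite{Inv}. They enlarge the list of games but still assume an exact embedding of solutions.

Our proofs borrow several ideas. Umans~\cite{Um} used dispersers to make $\Sigma^p_2$-hardness insensitive to large changes of a budget, and our encoding of the adversary's moves follows his approach. Storing data by majority on the neighborhoods of an expander comes from~\cite{UW,BMRV}. Complementary pairs under a tight protection budget are used in~\cite{GJOW}. Simulating constants by a copy of the core is a standard device~\cite{BJK}. The construction with advice is inspired by codes for memories with defective cells~\cite{KT}.

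\subsection{Technical Overview}

\paragraph{The meta-theorems.}
We let the adversary enforce the embedding by blocking guards in his last move. For this he needs extra tokens, and nothing forces him to spend them on guards. The tight interdiction budgets of~\cite{GJOW} are therefore unavailable. We encode a quantified formula so that surplus tokens only allow the adversary to pose polynomially many challenges at once. His opponent answers all of them in one table indexed by an expander. If the formula is false, a single challenge refutes the table. This refutation reads very few cells, and only those cells need to be guarded.

\paragraph{The counterexamples.}
The explicit examples have so much symmetry that one move of the adversary has a dominant choice. The example with advice encodes a satisfying assignment along a path of a random tree. After any partial choice, only few prefixes of a certain length remain possible, and each of them can be continued arbitrarily. A cutting-plane algorithm with an $\NP$ oracle then decides the last two moves of each game.

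\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$ and identify a Boolean assignment with its set of true variables.

\paragraph{Problems.}
Following~\cite{GJOW}, a problem $\Pi=(\I,\U,\sol)$ in $\NPS$ assigns to each instance $I\in\I$ a universe $\U(I)$ and a family $\sol(I)\subseteq2^{\U(I)}$ of solutions. We assume that instances can be recognized, universes computed, and solutions verified in polynomial time. The associated decision problem asks whether $\sol(I)\ne\emptyset$.

A \emph{solution-embedding reduction} computes from $I$, in polynomial time, a target instance $I'$ and an injection $f:\U(I)\to\U(I')$ such that
\[
\{f(S):S\in\sol(I)\}=\{S'\cap f(\U(I)):S'\in\sol(I')\}.
\]
A problem in $\NPS$ is \emph{$\NPS$-complete} if every problem in $\NPS$ reduces to it in this way. These reductions compose.

In \textsc{Circuit-Sat}, the universe of a circuit $C$ is its set of inputs, and $\sol(C)$ is the set of accepted assignments. Adding a variable for each gate gives a 3-CNF formula whose satisfying assignments restrict exactly to $\sol(C)$. We call it the \emph{formula of $C$}.

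\paragraph{Games.}
We recall the three games of~\cite{GJOW}. A \emph{builder} (she) and an \emph{adversary} (he) move alternately on an instance $I$, and the builder moves last. The question is always whether the first player has a winning strategy. Let $k\ge2$.

\begin{description}
\item[Adversarial selection, $\Sel_k(\Pi)$.] The universe is partitioned into $U_1,\dots,U_k$. Move $i$ selects a subset of $U_i$. The builder wins if the selected elements form a solution.
\item[Protection-interdiction, $\Int_k(\Pi)$.] We are given sets $C_1\subseteq\dots\subseteq C_{k-1}\subseteq\U(I)$. In move $i<k$, the builder protects, or the adversary blocks, elements of $C_i$ that are neither protected nor blocked yet. The builder wins if in move $k$ she names a solution without blocked elements. Budgets $\Gamma_P$ and $\Gamma_B$ limit the numbers of protected and blocked elements, either in total (\emph{global}) or per move (\emph{local}).
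\item[Adjustable robustness, $\Adj_k(\Pi)$.] We are given a partition $U_1,\dots,U_k$ of the universe, a set $D$ of vulnerable elements, and a budget $\Gamma$. In stage $1$ the builder selects a subset of $U_1$. In stage $i\ge2$ the adversary blocks part of $D\cap U_i$, and the builder then selects unblocked elements of $U_i$. At most $\Gamma$ elements may be blocked in total. The builder wins if the selected elements form a solution. This game has $2k-1$ moves.
\end{description}

Legality of moves and the winning condition can be checked in polynomial time. Hence a game with $t$ moves is in $\Sigma^p_t$, and in $\PSPACE$ if $t$ is part of the input. Only hardness has to be proved below.

\paragraph{Quantified formulas.}
Consider formulas with $t$ alternating quantifier blocks, the last one existential, and a 3-CNF or circuit matrix. Their truth problem is $\Sigma^p_t$-complete for odd $t$, $\Pi^p_t$-complete for even $t$, and $\PSPACE$-complete for unbounded odd $t$~\cite{St,Wr}. The builder moves first exactly when the number of moves is odd. It therefore suffices to turn such a formula into a game with $t$ moves that the builder wins if and only if the formula is true.

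\section{Guarded and Mirrored Reductions}

In both definitions, $\Pi$ is a problem in $\NPS$ and $C$ ranges over circuits, with input set $U$ and $N=|U|$.

\begin{definition}[Guarded Reduction]
A \emph{guarded reduction} to $\Pi$ computes from $C$, in polynomial time, an instance $I$, an injection $f:U\to\U(I)$, and guard sets $H_u\subseteq\U(I)\setminus f(U)$ for $u\in U$. With $H=\bigcup_uH_u$, we require:
\begin{description}
\item[(G1)] For every $S\in\sol(C)$ there is $S'\in\sol(I)$ with $S'\cap(f(U)\cup H)=f(S)$.
\item[(G2)] For every $S'\in\sol(I)$ there is $S\in\sol(C)$ such that $u\in S\iff f(u)\in S'$ for all $u$ with $S'\cap H_u=\emptyset$.
\end{description}
The reduction has \emph{width} $w(N)$ if always $|H_u|\le w(N)$.
\end{definition}

Guard sets may overlap. A guarded reduction of width $0$ is exactly a solution-embedding reduction from \textsc{Circuit-Sat}.

For example, the textbook reduction to 3-coloring has a vertex $T$ whose color means ``true''. The pair $(v_u,1)$ represents the input $u$ correctly whenever $T$ has color $1$. So $H_u=\{(T,2),(T,3)\}$ gives width $2$.

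\begin{definition}[Mirrored Reduction]
A \emph{mirrored reduction} to $\Pi$ computes from $C$, in polynomial time, an instance $I$, an injection $f:U\to\U(I)$, and a \emph{switch} $p\in\U(I)\setminus f(U)$ such that:
\begin{description}
\item[(M1)] $\{S'\cap f(U):S'\in\sol(I),\ p\in S'\}=\{f(S):S\in\sol(C)\}$.
\item[(M2)] For every $S\in\sol(C)$ there is $S'\in\sol(I)$ with $p\notin S'$ and $S'\cap f(U)=f(U\setminus S)$.
\end{description}
\end{definition}

Every $\NPS$-complete problem has a mirrored reduction. Indeed, add an input $p$ to $C$, negate all other inputs when $p=0$, and apply a solution-embedding reduction to the new circuit. Both notions are therefore implied by $\NPS$-completeness. By Appendix~\ref{app}, both are strictly weaker.

\section{The $k$-Move Adversarial Selection Game}

\begin{theorem}\label{thm:sel}
If $\Pi\in\NPS$ has a mirrored reduction, then $\Sel_k(\Pi)$ is $\Sigma^p_k$-complete for every fixed $k\ge2$, and $\PSPACE$-complete if $k$ is part of the input.
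\end{theorem}

\begin{proof}
Take a formula with blocks $X_1,\dots,X_k$ and circuit matrix $C$. If $k$ is odd, add a variable $x_0$ to $X_1$ and replace every other variable $x\in X_1$ in $C$ by $x\oplus x_0$. The truth value is unchanged, and $C$ is now invariant under complementing all of $X_1$.

Apply the reduction to $C$. Assign $f(X_i)$ to move $i$, the switch $p$ to the adversary's first move, and all other elements to move $k$.

If the formula is false, the adversary selects $p$ and follows a winning strategy of the universal player. By (M1) no solution can result.

Suppose that the formula is true. If the adversary selects $p$, the builder follows a winning strategy of the existential player and completes a solution by (M1). Otherwise she reads every choice on $f(U)$ as its complement, and complements her own answers. For odd $k$ this reinterprets her first move, which is harmless by the invariance of $C$. She thus arrives at $f(U\setminus S)$ for some $S\in\sol(C)$, and (M2) supplies the rest of her last move.
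\end{proof}

\section{Interdiction Problems}

\begin{theorem}\label{thm:int}
Let $\Pi\in\NPS$ have a guarded reduction of width $O(N^{1-\eps})$ for some $\eps>0$. Then $\Int_k(\Pi)$ is $\Sigma^p_k$-complete for every fixed $k\ge2$, and $\PSPACE$-complete if $k$ is part of the input. This holds for global and for local budgets.
\end{theorem}

We first construct a circuit that tolerates a large interdiction budget. We then transfer it to $\Pi$.

\subsection{A Circuit with Small Refutations}

We start from a formula
\begin{equation}\label{eq:phi}
\Phi=\exists y_0\,\forall x_1\,\exists y_1\cdots\forall x_r\,\exists y_r:\ \varphi(y_0,x_1,y_1,\dots,x_r,y_r),
\end{equation}
where $r\ge1$ and every block ranges over $\bin^n$. Formulas with $2r$ blocks are the special case in which $\varphi$ does not mention $y_0$.

\begin{lemma}\label{lem:table}
Fix $0<\eps<1$ and $c_0\ge1$. From $\Phi$ one can compute in polynomial time disjoint sets $V_0,\dots,V_r$ of Boolean variables, all of the same size, subsets $F_i\subseteq V_i$ for $i\in[r]$, a circuit $R$ on $V=\bigcup_iV_i$, and integers $q,K$ with
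\begin{equation}\label{eq:gap}
r\,(q+2)\bigl(c_0(2|V|)^{1-\eps}+1\bigr)<K,
\end{equation}
such that the following hold, where $F=\bigcup_iF_i$.
\begin{enumerate}
\item[(a)] Suppose that $\Phi$ is true. To any sets $A_i\subseteq F_i$ with $\sum_i|A_i|<K$ one can associate an assignment $\tau$ accepted by $R$ whose zeros in $F_i$ are exactly $A_i$. The restriction of $\tau$ to $V_i$ depends only on $A_1,\dots,A_i$.
\item[(b)] Suppose that $\Phi$ is false. To any assignment $\tau$ of $V\setminus V_r$ one can associate sets $A_i\subseteq F_i$ and $Q\subseteq V\setminus(V_r\cup F)$, of total size at most $q$, such that no assignment accepted by $R$ is zero on $\bigcup_iA_i$ and agrees with $\tau$ on $Q$. The set $A_i$ depends only on the restriction of $\tau$ to $V_0\cup\dots\cup V_{i-1}$. If $\varphi$ does not mention $y_0$, the values on $V_0$ are not used and $Q\cap V_0=\emptyset$.
\end{enumerate}
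\end{lemma}

The proof uses the expanders of Guruswami, Umans and Vadhan, with error parameter $1/4$.

\begin{theorem}[\cite{GUV}]\label{thm:guv}
Fix $\eps>0$. For all $m$ and $2\le K\le2^m$ there is a bipartite graph with $2^m$ left vertices, left degree $d=O((m\log K)^{1+1/\eps})$, and $M\le d^2K^{1+\eps}$ right vertices, in which every set $Y$ of at most $K$ left vertices has at least $\frac34d|Y|$ neighbors. The neighborhood $\Nb(h)\subseteq[M]$ of a left vertex $h$ is computable in time polynomial in $m$.
\end{theorem}

Taking four copies of the right side if necessary, we may assume $d\ge4$.

\begin{proof}[Proof of Lemma~\ref{lem:table}]
Let $m$ be the maximum of $rn+1$ and a sufficiently large constant. Put $K=m^{\lceil16/\eps^3\rceil}\le2^m$ and take the graph of Theorem~\ref{thm:guv}. We regard the binary strings of length at most $rn$ as distinct left vertices.

\emph{The variables.}
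For $i\in[r]$, the set $F_i$ consists of \emph{flags} $(\ell,v)$ with $(i-1)n<\ell\le in$ and $v\in[M]$. For $0\le i\le r$, the set $T_i$ consists of \emph{table cells} $(i,j,v)$ with $j\in[n]$ and $v\in[M]$. Let $V_i=F_i\cup T_i$ for $i\ge1$, and let $V_0$ consist of $T_0$ and $nM$ dummy variables.

For a string $h$ with prefixes $h_{\le\ell}$, put
\[
\flags(h)=\{(\ell,v):1\le\ell\le|h|,\ v\in\Nb(h_{\le\ell})\}.
\]
An assignment \emph{announces} $h$ if it is zero on $\flags(h)$. Prefixes of announced strings are announced. If $|h|=in$, the \emph{answer} to $h$ is the string in $\bin^n$ whose $j$-th bit is $1$ exactly when more than $d/2$ of the cells $(i,j,v)$ with $v\in\Nb(h)$ have value $1$.

\emph{The circuit.}
The circuit $R$ rejects if at least $K$ flags are zero. Otherwise fewer than $K$ strings of each length are announced, since $K$ strings of one positive length would need $\frac34dK\ge K$ zero flags. So the announced strings can be listed in polynomial time, by extending them one bit at a time. Now $R$ accepts if $\varphi(y_0,x_1,\dots,x_r,y_r)$ holds for every announced string $x_1\cdots x_r$ of length $rn$, where $y_i$ is the answer to $x_1\cdots x_i$.

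\emph{The parameters.}
Let $q=2rnd$. We have $d=O(m^{4/\eps})$ and $2|V|=4(r+1)nM\le8md^2K^{1+\eps}$. The left side of~\eqref{eq:gap} is therefore
\[
O\bigl(m^3d^3K^{1-\eps^2}\bigr)=O\bigl(m^{15/\eps}K^{1-\eps^2}\bigr)=O(K/m).
\]
This is less than $K$ because $m$ is large.

\emph{Proof of (a).}
Fix a winning strategy of the existential player, and set the flags as prescribed. The set $Y_i$ of announced strings of length $in$ depends only on $A_1,\dots,A_i$ and has fewer than $K$ members. By expansion and Hall's theorem, there are pairwise disjoint sets $\Nb'(h)\subseteq\Nb(h)$ for $h\in Y_i$, each of size $\lfloor3d/4\rfloor>d/2$. For each $v\in\Nb'(h)$, write the strategy's reply to $h$ into the cells $(i,1,v),\dots,(i,n,v)$. Set all remaining cells and dummies to $0$. Since $|\Nb(h)|\le d$, the answer to each $h\in Y_i$ is the strategy's reply. Hence $R$ accepts.

\emph{Proof of (b).}
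Fix a winning strategy of the universal player. For $i=1,\dots,r$, let $y_{i-1}$ be the answer that $\tau$ gives to $x_1\cdots x_{i-1}$, let $x_i$ be the strategy's next move, and put $A_i=\flags(x_1\cdots x_i)\cap F_i$. Let $Q$ be the set of table cells read for $y_0,\dots,y_{r-1}$, skipping $y_0$ if $\varphi$ does not mention it. Both $\bigcup_iA_i$ and $Q$ have at most $rnd$ elements. An assignment that is zero on $\bigcup_iA_i$ and agrees with $\tau$ on $Q$ announces $x_1\cdots x_r$ and gives the answers that were read. Then $\varphi$ is false for every $y_r$, so $R$ rejects.
\end{proof}

\subsection{The Meta-Reduction}\label{sec:meta}

Suppose that the guarded reduction has width $c_0N^{1-\eps}$, where we may assume $\eps<1$ and $c_0\ge1$. Apply Lemma~\ref{lem:table}. Let $C$ be a circuit with inputs $V\times\bin$ that accepts exactly the sets $\{(a,\tau(a)):a\in V\}$ with $\tau$ accepted by $R$. The guarded reduction turns $C$ into an instance $I$ with elements $f(a,b)$, guard sets $H_{(a,b)}$, and their union $H$. Let $w$ be the largest size of a guard set, and put
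\[
\Gamma=(q+2)(w+1).
\]
Then $r\Gamma<K$ by~\eqref{eq:gap}.

We say that a pair $(a,b)$ is \emph{sealed} if $f(a,b)$ and all of $H_{(a,b)}$ are blocked. The budget $\Gamma$ suffices to seal $q+2$ pairs. By (G2), a solution of $I$ without blocked elements yields an assignment $\tau'$ accepted by $R$ with $\tau'(a)\ne b$ for every sealed pair $(a,b)$.

\begin{proof}[Proof of Theorem~\ref{thm:int}]
For $k=2r+1$, name the first $k-1$ moves $\mathsf P_0,\mathsf B_1,\mathsf P_1,\dots,\mathsf P_{r-1},\mathsf B_r$, where $\mathsf P$ stands for protection and $\mathsf B$ for blocking. For $k=2r$, omit $\mathsf P_0$ and let $\varphi$ not mention $y_0$. We define the nested sets by listing the elements that become accessible in each move.
\begin{itemize}
\item In $\mathsf B_i$, the elements $f(a,1)$ with $a\in F_i$ become accessible. In $\mathsf B_r$, so does $H$.
\item In $\mathsf P_i$, all remaining elements $f(a,b)$ with $a\in V_i$ become accessible.
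\end{itemize}
Let $\Gamma_B=\Gamma$. The local protection budget is $|V_0|$. The global one is $|V_0|$ times the number of protection moves.

\textbf{Case 1:} \emph{$\Phi$ is true.}
Let $A_i$ be the set of $a\in F_i$ for which $f(a,1)$ is blocked in $\mathsf B_i$. In both budget variants $\sum_i|A_i|\le r\Gamma<K$. Let $\tau$ be given by Lemma~\ref{lem:table}(a). In $\mathsf P_i$ the builder knows $\tau$ on $V_i$, and she protects $f(a,\tau(a))$ for all $a\in V_i$. This is legal. Each such element either has just become accessible, or equals $f(a,1)$ with $a\in F_i\setminus A_i$.

For a set $V_i$ without a protection move, the elements $f(a,\tau(a))$ are either never accessible, or equal $f(a,1)$ with $a\in F_r\setminus A_r$. Thus no element $f(a,\tau(a))$ is ever blocked. All blocked elements lie in $H$ or in the image of $f$, so (G1) gives a solution that avoids them.

\textbf{Case 2:} \emph{$\Phi$ is false.}
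Suppose that right after some move $\mathsf P_{i-1}$ there is $a\in V_{i-1}$ with neither $f(a,0)$ nor $f(a,1)$ protected. The first time this happens, the adversary blocks whichever of the two are still unblocked. From then on he only blocks their guards, in $\mathsf B_r$. Guards cannot be protected, since they are not accessible earlier. Both $(a,0)$ and $(a,1)$ are then sealed, and the builder loses.

As long as this does not happen, the adversary defines $\tau(a)$ for $a\in V_{i-1}$ as the least $b$ such that $f(a,b)$ is protected after $\mathsf P_{i-1}$. In $\mathsf B_i$ he takes $A_i$ from Lemma~\ref{lem:table}(b) and blocks the newly accessible elements $f(a,1)$ with $a\in A_i$.

Suppose that he reaches $\mathsf B_r$ in this way. Every variable of a set $V_i$ with a protection move then has a protected element. In both budget variants, the number of protected elements is at most the number of these variables. So each has exactly one, and $f(a,1-\tau(a))$ is unprotected for all $a\in Q$. The adversary now seals $(a,1)$ for $a\in\bigcup_iA_i$ and $(a,1-\tau(a))$ for $a\in Q$. By Lemma~\ref{lem:table}(b), the builder loses.

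In either event he blocks at most $q+2$ elements of the image of $f$, together with guards of those elements. This is within his budget. The construction takes time polynomial in $|\Phi|$ even when $r$ is unbounded, so it also proves $\PSPACE$-hardness.
\end{proof}

\section{Adjustable Robust Problems}

The same instance $I$ settles the adjustable game.

\begin{theorem}\label{thm:adj}
Let $\Pi\in\NPS$ have a guarded reduction of width $O(N^{1-\eps})$ for some $\eps>0$. Then $\Adj_k(\Pi)$ is $\Sigma^p_{2k-1}$-complete for every fixed $k\ge2$, and $\PSPACE$-complete if $k$ is part of the input.
\end{theorem}

\begin{proof}
Let $r=k-1$, and construct $I$ and $\Gamma$ from~\eqref{eq:phi} as in Section~\ref{sec:meta}. Put $U_{i+1}=f(V_i\times\bin)$ for $0\le i<r$, and let $U_k$ contain all other elements. The vulnerable set is $D=f(F\times\{1\})\cup H$, and the budget is $\Gamma$.

Suppose that $\Phi$ is true. Let $A_i$ be the set of $a\in F_i$ for which $f(a,1)$ is blocked in stage $i+1$, and take $\tau$ from Lemma~\ref{lem:table}(a). In stage $i+1<k$, the builder selects $f(a,\tau(a))$ for $a\in V_i$. In the last stage, (G1) gives a solution that agrees with her earlier selections and avoids all blocked elements.

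Suppose that $\Phi$ is false. The adversary sets $\tau(a)=1$ exactly when the builder has selected $f(a,1)$. In stage $i+1$ he takes $A_i$ from Lemma~\ref{lem:table}(b) and blocks $f(a,1)$ for $a\in A_i$. In the last stage he also blocks $H_{(a,1)}$ for all $a\in Q\cup\bigcup_iA_i$. This costs at most $q(w+1)\le\Gamma$. If the builder completed a solution, (G2) would give an assignment accepted by $R$ that is zero on $\bigcup_iA_i$ and agrees with $\tau$ on $Q$. No such assignment exists.
\end{proof}

\section{Constraint Satisfaction Problems}

Fix a \emph{template} $\A$, that is, a finite set $A$ with finitely many relations on it.

\begin{description}
\item[]$\CSP(\A)$\\
\textbf{Instances:} A set $W$ of variables and constraints that use the relations of $\A$.\\
\textbf{Universe:} $W\times A$.\\
\textbf{Solutions:} The sets $\{(v,s(v)):v\in W\}$ for satisfying assignments $s:W\to A$.
\end{description}

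Let $\A^*$ be a core of $\A$, with domain $A^*\subseteq A$. Thus $\A^*$ is an induced substructure, all its endomorphisms are automorphisms, and some homomorphism $\pi:\A\to\A^*$ fixes $A^*$ pointwise. A \emph{polymorphism} of $\A^*$ is an operation $g$ that preserves its relations. It is \emph{idempotent} if $g(a,\dots,a)=a$ for all $a$.

A \emph{Boolean pair} consists of disjoint nonempty sets $E_0,E_1\subseteq A^*$ such that every idempotent polymorphism $g$, say of arity $m$, has an index $i$ with
\[
g(E_{t_1}\times\dots\times E_{t_m})\subseteq E_{t_i}\qquad\text{for all }t\in\bin^m .
\]
We call $\A$ \emph{hard} if it has a Boolean pair. We use two known facts.
\begin{description}
\item[(F1)] If $\A$ is not hard, then $\CSP(\A)\in\PT$. This is the dichotomy theorem~\cite{Bu,Zh}, combined with a characterization by Bulatov and Jeavons~\cite{BJ}; see also~\cite[Corollary~1.5.10]{Br}.
\item[(F2)] Every nonempty relation on $A^*$ that is preserved by all idempotent polymorphisms is definable by an existentially quantified conjunction of relations of $\A^*$ and equalities, with constants allowed~\cite{Ge,BKKR}.
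\end{description}

\begin{theorem}\label{thm:csp}
Let $\A$ be hard. Then $\CSP(\A)$ has a guarded reduction of width $|A|^2$, so its protection-interdiction and adjustable robust games are complete on all levels. Moreover, $\Sel_k(\CSP(\A))$ is $\Sigma^p_k$-complete for every odd $k\ge3$, and $\PSPACE$-complete if $k$ is part of the input.
\end{theorem}

By (F1), this covers every $\NP$-complete $\CSP(\A)$ unless $\PT=\NP$. For the proof, choose a Boolean pair with $|E_0|+|E_1|$ minimal, and fix $a_0\in E_0$ and $a_1\in E_1$.

\begin{lemma}\label{lem:csp}
From a 3-CNF formula $\psi$ one can compute in polynomial time an instance of $\CSP(\A)$ that has distinct variables $z_a$ for $a\in A^*$ and $v_x$ for the variables $x$ of $\psi$, such that:
\begin{enumerate}
\item[(i)] If $\tau$ satisfies $\psi$, then $z_a\mapsto a$, $v_x\mapsto a_{\tau(x)}$ extends to a satisfying assignment.
\item[(ii)] For every satisfying assignment $s$, the map $\alpha:a\mapsto\pi(s(z_a))$ is an automorphism of $\A^*$, and some $\tau$ satisfying $\psi$ has $\pi(s(v_x))\in\alpha(E_{\tau(x)})$ for all $x$.
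\end{enumerate}
\end{lemma}

\begin{proof}
For each tuple of each relation of $\A^*$, impose that relation on the corresponding variables $z_a$.

Let $R$ be the unary relation $\bin$ or the seven-element relation of a 3-clause. The relation $\widehat R=\bigcup_{t\in R}\prod_jE_{t_j}$ is preserved by all idempotent polymorphisms, so (F2) gives a definition of it. In this definition, replace each constant $a$ by $z_a$ and remove equalities by identifying variables. The relation $\widehat R$ is nonempty, has no constant coordinate, and has no two coordinates that always agree. Hence the free variables and the variables $z_a$ all remain distinct. Using fresh auxiliary variables, impose the unary definition on every $v_x$ and the appropriate ternary definition for every clause.

Property (i) holds by construction. In (ii), the map $\alpha$ is an endomorphism of the core and hence an automorphism. So $\alpha^{-1}\circ\pi\circ s$ is a satisfying assignment with values in $A^*$ that maps each $z_a$ to $a$. It therefore satisfies all the imposed relations $\widehat R$.
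\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:csp}]
Apply Lemma~\ref{lem:csp} to the formula of a circuit. For each input $u$, put
\[
f(u)=(v_u,a_1),\qquad H_u=\{(z_a,b):a\in A^*,\ b\ne a\}\cup\{(v_u,b):b\notin\{a_0,a_1\}\}.
\]
Then $|H_u|\le|A|^2$, and (i) gives (G1). If a solution $s$ avoids $H_u$, then $\alpha$ is the identity and $s(v_u)\in\{a_0,a_1\}$. So the assignment $\tau$ from (ii) has $s(v_u)=a_{\tau(u)}$, which gives (G2).

For the selection game, we first note that \emph{no set $E=\alpha(E_t)$, with $\alpha$ an automorphism, contains both $a_0$ and $a_1$}. Indeed, $E_t$ is closed under the idempotent polymorphisms. Conjugation by $\alpha$ permutes these, so $E$ is closed as well. If $E$ contained both elements, then $E_0\cap E$ and $E_1\cap E$ would form a smaller Boolean pair.

Now take a formula $\exists X_1\forall X_2\cdots\exists X_k\,\psi$ with $\psi$ in 3-CNF and $X_2\ne\emptyset$, and apply Lemma~\ref{lem:csp} to $\psi$. Distribute the universe as follows.
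\begin{itemize}
\item Move $1$ gets all pairs $(z_a,b)$, and all pairs $(v_x,b)$ with $x$ universal and $b\notin\{a_0,a_1\}$.
\item For $x\in X_i$, move $i$ gets all pairs $(v_x,b)$ if $i$ is odd, and the pair $(v_x,a_1)$ if $i$ is even.
\item Move $k$ gets all remaining elements.
\end{itemize}
If the formula is true, the builder wins by (i).

Suppose that it is false. The builder's first move must determine an automorphism $\alpha$ as in (ii), or she has already lost. She also loses if this move gives a value to some $v_x$ with $x$ universal, because the adversary then adds a second value. So for each universal $x$ the adversary can force either $v_x=a_0$ or $v_x=a_1$. If one of these values lies outside $\alpha(E_0\cup E_1)$, he forces it and wins by (ii). Otherwise, by the note above, one lies in $\alpha(E_0)$ and the other in $\alpha(E_1)$. He can therefore dictate the value $\tau(x)$ in (ii). Each move of the builder either loses by (ii) or determines $\tau$ on her block. The adversary thus wins by following a winning strategy of the universal player.
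\end{proof}

\section{Alternative Models with Easier Games}

We now show that the hypotheses above cannot be replaced by $\NP$-completeness.

\subsection{Twin Values}

Let \textsc{Twin-3Sat} be the constraint satisfaction problem with domain $\bin\times[2]$ whose relations are the 3-clauses, applied to the first components. Two different values with the same first component are \emph{twins}. The core is the template of \textsc{3Sat}, so the problem is $\NP$-complete and Theorem~\ref{thm:csp} applies to it.

\begin{theorem}\label{thm:twin}
For every even $k$, the $k$-move selection game of \textup{\textsc{Twin-3Sat}} is in $\Pi^p_{k-1}$.
\end{theorem}

\begin{proof}
If the adversary's moves contain two elements of the same variable, he wins by selecting both. Otherwise we claim that selecting all of $U_1$ is an optimal first move. Suppose that the builder can win against it, and let the adversary select $S_1\subseteq U_1$ instead. She plays as if he had selected $U_1$. In addition she selects the twin of each element of $U_1\setminus S_1$, which belongs to one of her moves. The outcome arises from a solution by replacing some values with their twins, so she wins.

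With the first move fixed, $k-1$ moves remain and the builder starts. Whether the adversary wins is therefore a $\Pi^p_{k-1}$ question.
\end{proof}

In particular, guarded reductions of constant width do not suffice in Theorem~\ref{thm:sel}.

\subsection{Histograms}

\begin{description}
\item[]\textsc{Histogram-Sat}\\
\textbf{Instances:} A circuit $C$ with input set $[N]$.\\
\textbf{Universe:} $[N]\times[2N]$, viewed as $N$ columns of height $2N$.\\
\textbf{Solutions:} The sets $\{(j,t):t\le\eta_j\}$ such that, for some $x\in\bin^N$ accepted by $C$, the heights $\eta_1,\dots,\eta_N$ are a permutation of the numbers $2j-1+x_j$, $j\in[N]$.
\end{description}

The problem is in $\NPS$. It is $\NP$-complete, since a solution exists exactly when $C$ is satisfiable.

\begin{theorem}\label{thm:hist}
\textup{\textsc{Histogram-Sat}} has a guarded reduction of width $N-1$. Its game $\Int_2$ is in $\coNP$, and its game $\Int_3$ is in $\NP$. Hence Theorem~\ref{thm:int} fails for $\eps=0$ unless $\NP=\coNP$.
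\end{theorem}

\begin{proof}
Keep the circuit, and put $f(j)=(j,2j)$ and $H_j=\{(i,2i+1):i<N\}$ for all $j$. The sorted histogram of $x$ gives (G1). Every solution encodes an accepted $x$ and has exactly one height in each pair $\{2i-1,2i\}$. If it avoids the guards, then $\eta_i\le2i$ for all $i$, and induction on $i$ gives $\eta_i=2i-1+x_i$. This proves (G2).

Suppose that the adversary has a single move, in which he may block $\Gamma$ elements of a set $D$. Let $b_j$ be the least $t$ with $(j,t)\in D$, or $\infty$ if there is none. Renumber the columns so that $b_1\le\dots\le b_N$, and let
\[
B^*=\{(j,b_j):j\le\min(\Gamma,N),\ b_j<\infty\}.
\]
We claim that $B^*$ is optimal. Let $\eta$ be a solution avoiding $B^*$, and let $B$ be any legal move, meeting the columns $j_1<\dots<j_s$. For $i\le s$ we have $i\le\Gamma$ and $b_i\le b_{j_i}<\infty$. Thus $\eta_i<b_i\le b_{j_i}$. Permuting the heights so that column $j_i$ receives $\eta_i$ gives a solution avoiding $B$.

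In $\Int_2$, the adversary therefore wins exactly when no solution avoids $B^*$, computed for $D=C_1$. For $\Int_3$, guess the protected set $P$, compute $B^*$ for $D=C_2\setminus P$, and guess a solution avoiding it.
\end{proof}

\subsection{One Model for All Games and All Levels}

In this subsection the verifier may use \emph{advice}, that is, a string of polynomial length that depends only on the input length. This goes beyond the definition of $\NPS$.

\begin{theorem}\label{thm:tree}
There is a problem $\Pi$ whose instances are circuits and whose solutions can be verified in polynomial time with advice, such that:
\begin{enumerate}
\item[(i)] A circuit has a solution in $\Pi$ if and only if it is satisfiable.
\item[(ii)] For every fixed $k\ge2$, each of $\Sel_k(\Pi)$, $\Int_k(\Pi)$ and $\Adj_k(\Pi)$ lies in $\Pi^p_t/\mathrm{poly}$, where $t$ is its number of moves.
\end{enumerate}
Consequently, none of these games is $\Sigma^p_t$-hard unless the polynomial hierarchy collapses.
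\end{theorem}

The last sentence follows from Yap's theorem~\cite{Yap} that $\Sigma^p_t\subseteq\Pi^p_t/\mathrm{poly}$ implies $\Sigma^p_{t+2}=\Pi^p_{t+2}$. The notation below is local to this subsection.

\paragraph{The model.}
Pad the circuit $C$ so that its number $n\ge2$ of inputs is a power of two, and put
\[
\delta=\frac1{8n},\qquad Q=16n^2,\qquad K=2^{13}n^4,\qquad P=K^3,\qquad \theta_i=1-2i\delta .
\]
The universe is a grid with $P$ rows, $Q$ columns and $L=PQ$ cells.

Consider the tree of all strings of length at most $n$ over the alphabet $\bin\times[K]$. A node is \emph{live} if its first components form a prefix of an assignment accepted by $C$. Every node $v$ other than the root has a \emph{label}, which specifies a column $c_v(j)$ and a bit $z_v(j)$ for each row $j$. The labels will depend only on $n$. Row $j$ is \emph{fresh} for $v$ if no proper ancestor of $v$ specifies the column $c_v(j)$ in that row.

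Let $\rho$ be a partial assignment of the grid, with values in $\{0,1,*\}$. The \emph{score} of $v$ is
\[
s_v(\rho)=\frac1P\,\bigl|\{j: j\text{ is fresh for }v\text{ and }\rho(j,c_v(j))\in\{z_v(j),*\}\}\bigr| .
\]
A node of depth $i\ge1$ \emph{passes} at $\rho$ if its score is at least $\theta_i$. The root always passes. A node is \emph{open} if it and all its ancestors pass. The solutions of $\Pi$ are the full assignments of the grid at which some live leaf is open.

Filling in stars cannot raise a score, and the scores along a path read disjoint cells. Hence a node is open at $\rho$ if and only if it is open at some completion of $\rho$.

\paragraph{Choosing the labels.}
Let $\mu=\mu(\rho)=(1+p)/2$, where $p$ is the fraction of stars in $\rho$. A node other than the root is \emph{exceptional} at $\rho$ if $|s_v(\rho)-\mu|\ge\delta$. The \emph{critical depth} $d$ of $\rho$ is the number of $i\in[n]$ with $\theta_i>\mu-\delta$.

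A \emph{query} consists of a partial assignment, a set $D$ of its star cells, and one of two rules for forming \emph{candidates}. Either $D$ is filled arbitrarily, or exactly $g$ cells of $D$ are set to $0$ for a given $g\le|D|$. There are at most $4^L(L+2)\le8^L$ queries. All candidates of a query have the same number of stars, and so the same $\mu$ and $d$.

A \emph{run} for a query is a sequence $v_1,v_2,\dots$ of nodes of depth $d$ with the following property. For each index $s$, there is a candidate at which none of $v_1,\dots,v_{s-1}$ is open, and $v_s$ is open at the lexicographically first such candidate $\rho_s$. The nodes of a run are distinct. Runs do not depend on $C$.

\begin{lemma}\label{lem:labels}
There is a labeling, computable node by node in time polynomial in $n$ from a string of polynomial length, such that:
\begin{enumerate}
\item[(L1)] At every $\rho$, fewer than $K$ nodes of each depth are exceptional.
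\item[(L2)] No query has a run of length $2K^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
A label has $b=P(1+\log_2Q)$ bits. Identify the nodes with distinct elements of the field of order $2^b$, and label them by the values of a uniformly random polynomial of degree less than $2nK^2$. Any $2nK^2$ labels are then independent and uniform. The polynomial and the field have descriptions of polynomial length.

Fix $\rho$ and the labels of the proper ancestors of $v$, and let the label of $v$ be uniform. The score is an average of $P$ independent indicators. Without the freshness condition its mean would be $\mu$, and this condition lowers the mean by at most $n/Q=\delta/2$. By Hoeffding's inequality, $v$ is exceptional with probability at most
\[
\beta=2e^{-P\delta^2/2},\qquad\text{where}\quad\beta^K=2^Ke^{-64n^2P}.
\]

Any $K$ nodes of equal depth have independent uniform labels, even when conditioned on the labels of all their proper ancestors. Hence (L1) fails with probability at most $3^Ln(2K)^{nK}\beta^K$.

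For (L2), fix a query. If $d\le1$, there are at most $2K$ nodes of depth $d$, so assume $d\ge2$. Since $\theta_{d-1}>\mu+\delta$, a node of depth $d$ that is open at a candidate has an exceptional parent. Fix a sequence of $2K^2$ distinct nodes $v_s$ of depth $d$. They have at least $K$ different parents. Reveal the labels on the paths to $v_1,v_2,\dots$ in this order, each path from the top. At most $2nK^2$ labels are involved, so they are independent.

Consider an index $s$ at which the parent of $v_s$ occurs for the first time. The labels on the earlier paths determine whether $\rho_s$ exists and what it is. Given all labels revealed before its own, the parent is therefore exceptional at $\rho_s$ with probability at most $\beta$. So the sequence is a run with probability at most $\beta^K$, and (L2) fails with probability at most $8^L(2K)^{2nK^2}\beta^K$.

This second bound exceeds the first. We have $8^L\le e^{34n^2P}$ and $2^{K+1}(2K)^{2nK^2}\le e^{3nP}$. The total failure probability is thus at most $e^{-27n^2P}<1$.
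\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
The advice contains the labelings of Lemma~\ref{lem:labels} for all relevant $n$.

\emph{Verification.}
A full assignment has $\mu=1/2$, while all thresholds are at least $3/4$. So every passing node other than the root is exceptional. By (L1), the open nodes can be listed depth by depth in polynomial time. It remains to evaluate $C$ at the open leaves.

\emph{Completions.}
We claim that a partial assignment $\rho$ extends to a solution if and only if some live node of its critical depth $d$ is open at $\rho$. For necessity, take the ancestor of an open live leaf. For sufficiency, consider an open live node of depth $i$ with $d\le i<n$. It has at least $K$ live children. By (L1), one of them is not exceptional. Its score exceeds $\mu-\delta\ge\theta_{i+1}$, so it is open. Repeating this step gives an open live leaf, which stays open in a suitable completion.

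The assignment with only stars has $d=0$, so the claim proves (i).

\emph{Queries.}
With an $\NP$ oracle, we can decide in polynomial time whether all candidates of a query extend to solutions. Start with an empty list of nodes and repeat the following steps.
\begin{enumerate}
\item Find the lexicographically first candidate at which no listed node is open. If there is none, answer yes.
\item Find a live node of depth $d$ that is open at this candidate, and append it to the list. If there is none, answer no.
\end{enumerate}
Openness can be tested in polynomial time and liveness is an $\NP$ property, so the oracle can carry out both searches. The answers are correct by the claim. The list is a run, so by (L2) the algorithm stops within $2K^2$ iterations.

\emph{Games.}
In each of the three games, the last two moves form a query. In the selection game, earlier moves fix some cells, and the adversary fills $U_{k-1}$. In the other two games, earlier selections and blocks fix some cells, and the adversary sets available cells to $0$. We may assume that he blocks as many as he is allowed to. In all cases the builder wins exactly when every candidate extends to a solution.

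Given the advice, this is a $\PT^{\NP}$ predicate and so lies in $\Sigma^p_2\cap\Pi^p_2$. This settles $t=2$. For $t\ge3$, choose the form of the predicate whose first quantifier matches that of move $t-2$. Merging the two quantifiers places the game in $\Sigma^p_{t-1}/\mathrm{poly}\subseteq\Pi^p_t/\mathrm{poly}$.
\end{proof}

\section{Conclusion}

Lifting hardness to multilevel games does not require an exact embedding of solutions. For interdiction and adjustable robustness, it is enough that the adversary can enforce the embedding at cost $O(N^{1-\eps})$ per variable, and this covers every hard finite constraint template. Some hypothesis on the solutions is nevertheless necessary, since $\NP$-completeness alone does not lift.

Three questions remain open. First, can the advice in Theorem~\ref{thm:tree} be removed? Our explicit counterexamples cover interdiction with two or three moves and selection with an even number of moves. Second, is the exponent of the width also optimal for adjustable games, and for each interdiction game with at least four moves? Third, which templates have a complete selection game on the even levels?

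\appendix
\section{A Compendium of Further Problems}\label{app}

The next three models are shown in~\cite{GJOW} not to be $\NPS$-complete. There they are called the IP-based model of \textsc{3-Coloring}, \textsc{Partition~1}, and the IP-based model of \textsc{Bin Packing}.

\begin{description}
\item[]\textsc{3-Coloring}\\
\textbf{Universe:} The pairs (vertex, color) of a graph, with colors $1,2,3$.\\
\textbf{Solutions:} The proper colorings.
\item[]\textsc{Partition}\\
\textbf{Universe:} A set of items with positive integer sizes.\\
\textbf{Solutions:} The subsets with exactly half of the total size.
\item[]\textsc{Bin Packing}\\
\textbf{Universe:} The pairs (item, bin).\\
\textbf{Solutions:} The assignments of items to bins that respect the capacity.
\end{description}

\begin{theorem}
Each of these problems has a mirrored reduction and a guarded reduction of width at most $2$. Hence all three of its games are complete on all levels.
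\end{theorem}

\begin{proof}
For \textsc{3-Coloring}, apply the standard reduction~\cite{GJS} to the formula of the circuit. It creates a triangle $T,F,D$ and a triangle $v_x,v_{\bar x},D$ for each variable $x$. A proper coloring of these vertices extends to the clause gadgets exactly when every clause has a literal with the color of $T$. Put $f(u)=(v_u,1)$, $H_u=\{(T,2),(T,3)\}$ and $p=(T,1)$. Then (G1), (G2) and (M1) hold. Giving $T$ color $2$ and $F$ color $1$ yields (M2).

For \textsc{Partition}, start from a solution-embedding reduction to \textsc{Subset Sum}~\cite{GJOW}, with embedding $f$, total size $A$ and target $M$. Let $Z=A+M+1$. Add an item $p$ of size $Z+A-M$ and an item $h$ of size $Z+M$. Half of the new total is $Z+A$, which is less than the sum of the two new sizes. So every solution contains exactly one of $p$ and $h$. The solutions containing $p$ are the \textsc{Subset Sum} solutions with $p$ added, and the other solutions are their complements. Take $p$ as the switch and $H_u=\{h\}$.

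For \textsc{Bin Packing}, use the same items with two bins of capacity $Z+A$, and represent each item $i$ by the pair $(i,1)$.
\end{proof}

Finally, we consider a model that is conjectured in~\cite{GJOW} not to be $\NPS$-complete. Tasks of unit length suffice. We call a task on time if its slot is at most its deadline. If slots are read as starting times, add one to every deadline below.

\begin{description}
\item[]\textsc{Sequencing to Minimize Tardy Tasks} (IP-based model)\\
\textbf{Instances:} $n$ tasks with precedence constraints and deadlines, and a bound on the number of late tasks.\\
\textbf{Universe:} The pairs (task, slot), with slots $1,\dots,n$.\\
\textbf{Solutions:} The assignments of tasks to distinct slots that respect the precedences and the bound.
\end{description}

\begin{theorem}
This model is $\NPS$-complete.
\end{theorem}

\begin{proof}
We adapt the classical reduction from \textsc{Clique}~\cite{GJ}. We start from \textsc{3Sat} with the variables as universe, which is $\NPS$-complete~\cite{GJOW}. Build a graph with a part $\{x,\bar x\}$ for each variable and a part for each clause, consisting of its literal occurrences. Join vertices of different parts unless their literals are complementary. Number the parts $1,\dots,m$, where we may assume $m\ge2$. The cliques of size $m$ restrict, on the variable parts, exactly to the satisfying assignments.

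Put $m'=m+\binom m2$. Each vertex of part $i$ is a task with deadline $i$. Each edge is a task with deadline $m'$ that must follow its endpoints. As padding, add $m'$ tasks with deadline $1$ that must follow all vertex tasks and so are always late. We require at least $m'$ tasks to be on time.

In a solution, the first $m'$ slots must all hold tasks that are on time. Slots $m+1,\dots,m'$ therefore hold $\binom m2$ edges. These edges have at least $m$ endpoints. The endpoints come earlier and are thus on time, so they lie in slots $1,\dots,m$. Hence they form a clique with one vertex in each part, and the deadlines force the vertex of part $i$ into slot $i$. Conversely, every clique of size $m$ gives such a schedule, with the other tasks appended in an admissible order. So $f(x)=(x,i)$, where $i$ is the number of the part $\{x,\bar x\}$, is solution-embedding.
\end{proof}

\end{document}
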